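\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\tilde\rho}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}

\title{Density of smooth solutions and generic global well-posedness for the three-dimensional Vlasov-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

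\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that an arbitrarily small amount of particles prevents the formation of singularities in the Vlasov-Navier-Stokes system on $\TT^3\times\RR^3$. More precisely, given smooth data of any size and any finite time $T$, we add to the initial distribution a smooth nonnegative function, of arbitrarily small mass and kinetic energy, in such a way that the solution is smooth on $[0,T]$. The initial velocity of the fluid is unchanged and there is no external force. As a consequence, for a dense $G_\delta$ set of data in the energy space, the system has exactly one global Leray solution. This solution satisfies the energy equality and depends continuously on the data.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting of the problem and earlier work}
We study the Vlasov-Navier-Stokes system (VNS) on $\TT^3\times\RR^3$:
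\begin{equation}\label{VNS}
\left\{\begin{array}{l}
\pa_tf+v\cdot\na_xf+\na_v\cdot[(u-v)f]=0,\\
\pa_tu+u\cdot\na u-\Delta u+\na p=j-\rho u,\qquad \na\cdot u=0,\\
(f,u)|_{t=0}=(f_0,u_0),
\end{array}\right.
\end{equation}
where $\rho=\int f\ud v$ and $j=\int vf\ud v$. It models a spray with distribution function $f\geq0$, which exchanges momentum by friction with a viscous fluid of velocity $u$.

Global weak solutions were constructed in \cite{BDGM}, and in dimension two they are unique under a decay assumption on $f_0$ \cite{HMMM1}. In dimension three, strong solutions have been obtained for short times, or for data that are small or close to an aligned state \cite{CK,HMM,Da}. Dechicha \cite{De} proved that Gevrey regularity persists as long as the solution is classical, and deduced global Gevrey solutions when the modulated energy is small. For large data, uniqueness is known under additional regularity of $u$ \cite{HMMM2,Li}, and it fails for solutions that need not satisfy the energy inequality \cite{Li}.

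Since $f=0$ is allowed, a well-posedness theorem for \emph{all} large data would contain one for the Navier-Stokes equations. Recent work points the other way: see \cite{ABC,HQSZ} for non-uniqueness of Leray solutions, and \cite{OA,LR} for blow-up with a smooth force. It is then natural to ask whether \eqref{VNS} is well posed for \emph{most} large data.

The closest earlier result is due to Fursikov \cite{Fu}, who showed that the Navier-Stokes equations are uniquely solvable for a dense set of external forces. The force is there a control that can be chosen at every time. Without a force, Lindberg \cite{Lin} showed that global regularity, if true, would imply uniqueness for Baire generic $L^2$ data. Galeati \cite{Ga} proved generic well-posedness in $L^2$ for the planar Euler equations, where smooth solutions are always global.

In this paper we prove density of smooth solutions and generic well-posedness for the unforced system \eqref{VNS}, by varying only the initial distribution of the particles. To our knowledge, neither statement was known.

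\subsection{Notations, definitions and preliminaries}
We set $\TT^3=\RR^3/2\pi\ZZ^3$ with $\ZZ$ the integers\def\ZZ{\mathbb Z}, and we denote by $\PP$ the Leray projector. Data are called \emph{smooth} if $u_0\in C^\infty(\TT^3)$ is divergence free and $0\leq f_0\in C_c^\infty(\TT^3\times\RR^3)$.

\medskip\noindent\textbf{The transport equation.} The characteristic $Z=(X,V)(t,\zeta)$ with label $\zeta\in\TT^3\times\RR^3$ solves
\[
X'=V,\qquad V'=u(t,X)-V,\qquad Z(0,\zeta)=\zeta .
\]
We lift $X$ to $\RR^3$ whenever we take differences. One has
\begin{equation}\label{char}
f(t,Z(t,\zeta))=e^{3t}f_0(\zeta),\qquad e^tV(t)=V(0)+\int_0^te^su(s,X(s))\ud s,
\end{equation}
and $f(t)$ is the image of the measure $f_0$ under $Z(t)$. For $u\in L^2_tH^1_x$, the theory of DiPerna and Lions \cite{DL} gives a unique flow, defined for almost every label, with these properties. It describes the renormalized solution of the Vlasov equation, and it is stable under strong convergence of $u$.

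We also use the classical inequality
\begin{equation}\label{LL}
|U(y)-U(y')|\leq (h(y)+h(y'))\,|y-y'|,\qquad \|h\|_q\leq C_q\|\na U\|_q\quad(1<q\leq\infty),
\end{equation}
where $h$ is a multiple of the maximal function of $|\na U|$. It holds for all $y,y'$ if $U\in C^1(\TT^3)$, and outside a null set if $U\in H^1(\TT^3)$; see \cite{CDL}.

\begin{definition}[Energy space]
We denote by $\cX$ the set of pairs $(f,u)$ such that $f\geq0$, $(1+|v|^2)f\in L^1$, and $u\in L^2$ is divergence free. It is complete for the distance
\[
d_\cX\big((f,u),(\bar f,\bar u)\big)=\iint(1+|v|^2)|f-\bar f|\ud x\ud v+\|u-\bar u\|_2 .
\]
The energy and the dissipation are
\[
E=\frac12\|u\|_2^2+\frac12\iint|v|^2f,\qquad D=\|\na u\|_2^2+\iint|u-v|^2f .
\]
\end{definition}

\begin{definition}[Leray solutions]
Let $(f_0,u_0)\in\cX$. A pair $(f,u)$ is a Leray solution on $[0,T]$ if:
\begin{enumerate}
\item $u\in L^2(0,T;H^1)$ is divergence free and weakly continuous in $L^2$, with $u(0)=u_0$;
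\item $f(t)$ is the image of $f_0$ under the DiPerna-Lions flow of $u$;
\item $E(t)+\int_0^tD\leq E(0)$ for all $t\in[0,T]$;
\item the second line of \eqref{VNS} holds in the sense of distributions.
\end{enumerate}
It is global if this holds for every $T$.
\end{definition}

\subsection{Main results}
\begin{theorem}[Prevention of blow-up by a small amount of particles]\label{main}
Let $(f_0,u_0)$ be smooth data, $T>0$ and $\eps>0$. There exists $0\leq g_0\in C_c^\infty(\TT^3\times\RR^3)$ with
\[
\iint(1+|v|^2)\,g_0\ud x\ud v\leq\eps
\]
such that \eqref{VNS} has a $C^\infty$ solution on $[0,T]$ with data $(f_0+g_0,u_0)$.
\end{theorem}

\begin{theorem}[Generic global well-posedness]\label{generic}
There is a dense $G_\delta$ set $\mathcal G\subset\cX$ such that the following holds for every $(f_0,u_0)\in\mathcal G$.
\begin{enumerate}
\item There is exactly one global Leray solution $(f,u)$.
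\item It belongs to $C([0,\infty);\cX)$, and $E(t)+\int_0^tD=E(0)$ for all $t\geq0$.
\item If $(f_k,u_k)$ are any global Leray solutions whose data converge to $(f_0,u_0)$ in $\cX$, then, for every $T$, $(f_k,u_k)\to(f,u)$ in $\cX$ uniformly on $[0,T]$, and $u_k\to u$ in $L^2(0,T;H^1)$.
\end{enumerate}
Moreover, for every smooth $u_0$, the set $\{f_0:(f_0,u_0)\in\mathcal G\}$ is a dense $G_\delta$ in the set of nonnegative functions of $L^1((1+|v|^2)\ud x\ud v)$.
\end{theorem}

\begin{corollary}[Large Gevrey solutions]\label{gevrey}
Let $s\in(0,1)$. If the data in Theorem \ref{main} are of Gevrey class $1/s$, then $g_0$ can be chosen in that class, and the solution is of Gevrey class $1/s$ at every time $t\in[0,T]$.
\end{corollary}

\noindent\textbf{Comments.}
\begin{enumerate}
\item The case $f_0=0$ of Theorem \ref{main} is included. Any smooth Navier-Stokes datum, seeded with a suitable dust of arbitrarily small mass and energy, stays smooth for as long as prescribed.
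\item The function $g_0$ depends on $T$, and we do not claim that it is small in $L^\infty$. We prove neither smoothness for $T=\infty$ nor smoothness of the generic solution. The set $\{f_0=0\}$ is nowhere dense in $\cX$, so Theorem \ref{generic} says nothing about the Navier-Stokes equations alone.
\end{enumerate}

\subsubsection*{Idea of the proof and outline of the paper}
On short time scales, a cloud of density $A\gg1$ acts on the fluid as a damping $-Au$. A strong damping on the set where $u$ is large prevents blow-up, as in the tamed equations of \cite{RZ}. Three difficulties arise when it has to be produced by particles.

First, the particles exist from time $0$, and they change the flow whose singularities they should meet. We therefore fill the characteristics that pass through a region of large velocity, and look for a fixed point (Section \ref{s2}).

Second, the particles must really reach that region. In Section \ref{s3} we show that most fast characteristics through \emph{every} point of space-time are only slightly deflected. This uses maximal functions along the flow, in the manner of \cite{CDL}.

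Third, the total mass must be small. A particle that dissipates an energy $\Lambda$ per unit mass is cheap, since such particles have total mass $O(1/\Lambda)$. Alone, they only enforce a large scale-invariant bound on $u$. In Section \ref{s4} we show that this bound makes the dissipation decay at high \emph{time} frequencies, by a hole-filling argument in the spirit of \cite{Wi,ABES}. Time frequencies are used because the dense cloud is rough in $x$ but moves slowly. The particles needed to finish the regularization are paid for by this small remaining dissipation.

Section \ref{s5} contains a weak-strong stability estimate and the proofs of the main results. The last step is a Baire argument of the type used in \cite{Lin,Ga}.

\section{Construction of the additional particles}\label{s2}
The purpose of this section is to reduce Theorem \ref{main} to an a priori estimate, Proposition \ref{apriori}. We fix $(f_0,u_0)$ and $T$, and set $T_*=T+2$.

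The letter $K$ denotes constants that depend only on fixed cut-off functions. The letter $C$, and the symbol $\lesssim$, also allow a dependence on $T,f_0,u_0$ and on the numbers $\beta,q,\delta$ below. The parameters are chosen in the following order:
\begin{itemize}
\item $c_0\in(0,\frac14]$ is the numerical constant of Proposition \ref{flux}, $\beta=c_0/100$ and $q=10/\beta$;
\item $\delta\in(0,\frac14]$ is small in terms of $q$ and the constants $K$;
\item $\eps\in(0,1]$ is small in terms of $\delta,T,f_0,u_0$;
\item $A$ is large in terms of all of these.
\end{itemize}
We set $L=\log A$, $R=L^{0.35}$, $M=A^{(1-\beta)/2}$, and
\begin{equation}\label{par}
(\tau_1,\Lambda_1)=(A^{-0.8},L^{0.8}),\quad(\tau_2,\Lambda_2)=(A^{-0.9},1),\quad(\tau_3,\Lambda_3)=(A^{-1-\beta},A^{-3\beta}).
\end{equation}

\subsection{Selection of the characteristics}
Let $Y$ be the Banach space of divergence-free fields on $[0,T_*]\times\TT^3$, with $u$ and $\na u$ continuous, normed by
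\[
\|u\|_Y=\sup|u|+A^{-1/2}\sup|\na u|+\sup_{t\neq s,\,x}\frac{|u(t,x)-u(s,x)|}{(A|t-s|)^{1/2}} .
\]
For $\|u\|_Y\leq M$ we define
\[
W_i(t)=[t-2\tau_i,t+2\tau_i]\cap[0,T_*],\qquad I_i(t,x)=\frac1{\Lambda_i}\int_{W_i(t)}|u(s,x)|^2\ud s,\qquad I=\max_{1\leq i\leq 3}I_i .
\]
To each label we attach the two numbers
\[
\mathfrak i(\zeta)=\max_{0\leq t\leq T+1}I(t,X(t,\zeta)),\qquad \fd(\zeta)=\int_0^{T_*}e^t|u(t,X(t,\zeta))|\ud t .
\]
Fix a continuous function $\theta(a,b)\in[0,1]$, equal to $1$ if $a\geq\frac12$ and $b\leq2$, and to $0$ if $a\leq\frac13$ or $b\geq3$. Let $\vartheta$ be the convolution of $\theta(\mathfrak i,\fd/(\delta R))$ with a nonnegative compactly supported mollifier. The Lipschitz constants of $\mathfrak i$ and $\fd$ are bounded in terms of $A$ and $T$. Hence the scale of the mollifier can be fixed, independently of $u$, so that
\begin{equation}\label{select}
\vartheta=1\ \text{ if }\mathfrak i\geq1\text{ and }\fd\leq\delta R,\qquad \vartheta=0\ \text{ if }\mathfrak i\leq\tfrac14\text{ or }\fd\geq4\delta R .
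\end{equation}
Fix $0\leq\chi\in C_c^\infty(B_1)$ with $\int\chi=1$, and put
\[
g_0[u](x,v)=AR^{-3}\chi(v/R)\,\vartheta(x,v),\qquad \fm[u]=R^2\iint g_0[u] .
\]
Then $g_0[u]\in C_c^\infty$ and $\iint(1+|v|^2)g_0[u]\leq2\fm[u]$. Let $f=f^0+g$ be the solution of the Vlasov equation with field $u$, where $f^0(0)=f_0$ and $g(0)=g_0[u]$. From now on $\rho$, $j$ and $\Sigma=\int v\otimes v\,f\ud v$ are the moments of this $f$.

\subsection{The fixed point problem}
Let $\sigma_0=1$ on $[0,T]$, $\sigma_0(t)=\cos^2\frac{\pi(t-T)}2$ on $[T,T+1]$, and $\sigma_0=0$ afterwards. For $\lambda,\mu\in[0,1]$, let $\Phi_{\lambda,\mu}(u)$ be the solution $U$ of
\begin{equation}\label{Phi}
(\pa_t-\Delta+A)U=\PP G,\qquad G=\lambda\big[\sigma_0\big((A-\rho)u+j\big)-u\cdot\na u\big],\qquad U(0)=\mu u_0 .
\end{equation}
A fixed point of $\Phi_{1,1}$ solves \eqref{VNS} on $[0,T]$ with data $(f_0+g_0[u],u_0)$. The damping present after time $T$ is only a device for extending $u$.

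If $(\pa_t-\Delta+A)\varphi=\PP G$ and $\varphi(0)=0$, then, with norms over $[0,T_*]\times\TT^3$,
\begin{equation}\label{lin}
A\|\varphi\|_q+A^{1/2}\|\na\varphi\|_q+\|\pa_t\varphi\|_q+\|\na^2\varphi\|_q+A^{1-\frac5{2q}}\|\varphi\|_Y\leq C_q\|G\|_q ,
\end{equation}
where $C_q$ depends only on $q$. This is maximal regularity for the heat equation, combined with the parabolic Sobolev embedding in the variables $(At,A^{1/2}x)$. Since $q>5$, the map $G\mapsto\varphi$ is compact from $L^q$ to $Y$. The quantities $g_0[u]$, $\rho$ and $j$ depend continuously on $u$ in the uniform norm. Thus $\Phi_{\lambda,\mu}$ is a continuous compact homotopy on the closure of the bounded open set
\[
\Omega=\{u\in Y:\ \|u\|_Y<M,\ \fm[u]<\eps\} .
\]

\begin{proposition}[A priori estimate]\label{apriori}
Assume that $\mu=0$ or $\lambda=1$. Every fixed point $u\in\overline\Omega$ of $\Phi_{\lambda,\mu}$ satisfies $\|u\|_Y\leq M/2$ and $\fm[u]\leq\eps/2$.
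\end{proposition}

Until the end of Section \ref{s4}, $u$ is such a fixed point. With $\sigma=\lambda\sigma_0$, it solves
\begin{equation}\label{eq}
\pa_tu-\Delta u+\tr u+\lambda u\cdot\na u+\na p=\sigma j,\qquad \tr=\sigma\rho+(1-\sigma)A .
\end{equation}

\subsection{Energy and moment estimates}
\begin{lemma}\label{basic}
One has $|v|\leq2R$ on the support of $g$, and
\begin{gather}
\sup_t\|u\|_2^2+\int_0^{T_*}\Big(\|\na u\|_2^2+\int\tr|u|^2+\sigma\iint f|u-v|^2\Big)\ud t\lesssim1,\qquad \|u\|_{L^2_tL^\infty_x}\lesssim A^{1/4},\label{en}\\
\rho\leq(1+K\delta)A\leq2A,\qquad\rho\leq2\tr,\qquad|j|\lesssim AR,\label{dens}\\
\sup_t\iint f|v|^2\lesssim1,\qquad\sup_t\|j\|_2\lesssim A^{1/2},\qquad\sup_t\|\Sigma\|_2\lesssim A^{5/8}.\label{mom}
\end{gather}
\end{lemma}
\begin{proof}
Let $\mathcal K=\frac12\iint f|v|^2$. The mass and $\mathcal K(0)$ are bounded, since $\fm[u]\leq1$. We have
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac12\|u\|_2^2+\sigma\mathcal K\Big)+\|\na u\|_2^2+(1-\sigma)A\|u\|_2^2+\sigma\iint f|u-v|^2=\sigma'\mathcal K\leq0 .
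\]
As $\sigma\int\rho|u|^2\leq2\sigma\iint f|u-v|^2+4\sigma\mathcal K$, this gives the first bound in \eqref{en}.

If $\zeta$ is the label of the characteristic through $(t,x,v)$, then by \eqref{char}
\begin{equation}\label{gform}
g(t,x,v)=e^{3t}AR^{-3}\chi(V(0)/R)\,\vartheta(\zeta),\qquad|V(0)-e^tv|\leq\fd(\zeta).
\end{equation}
Where $g\neq0$, we have $\fd\leq4\delta R$. Hence $|e^tv|\leq2R$ and $\chi(V(0)/R)\leq\chi(e^tv/R)+K\delta$. Integration in $v$ gives $\int g\ud v\leq(1+K\delta)A$.

Let $\mathcal U=1+\|u\|_{L^2L^\infty}$. By \eqref{char}, $f^0$ is bounded and supported in $|v|\lesssim\mathcal U$, so $\rho\lesssim A+\mathcal U^3$. We test \eqref{eq} with $-\Delta u$, and use $\|j-\rho u\|_2^2\leq\|\rho\|_\infty\iint f|u-v|^2$ and $|u|^2\leq M^2\leq A$. This gives $\|\Delta u\|_{L^2L^2}^2\lesssim A+\mathcal U^3$. Agmon's inequality $\|u\|_\infty^2\lesssim\|u\|_{H^1}\|u\|_{H^2}$ yields $\mathcal U^4\lesssim A+\mathcal U^3$, that is, $\mathcal U\lesssim A^{1/4}$. Therefore $\int f^0\ud v\lesssim A^{3/4}$, and \eqref{dens} follows.

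Finally, $\mathcal K'\leq\frac14\int\rho|u|^2\leq\frac12\int\tr|u|^2$, so $\mathcal K$ is bounded. The other bounds in \eqref{mom} follow from $|j|^2\leq\rho\int f|v|^2\ud v$ and $\|\Sigma\|_\infty\lesssim AR^2+A^{5/4}$.
\end{proof}

\section{Estimates for the characteristics}\label{s3}
The goal of this section is to show that the particles reach every point where they are needed, and to deduce the first half of Proposition \ref{apriori}.

\begin{proposition}[Covering property]\label{cover}
For every $(t,x)\in[0,T_*]\times\TT^3$, the set of $v\in B_R$ such that the characteristic through $(t,x,v)$ has $\fd>\delta R$ is of measure at most $\delta e^{-3T_*}R^3$. Consequently,
\begin{equation}\label{sat}
t\in[0,T+1]\ \text{ and }\ I(t,x)\geq1\quad\Longrightarrow\quad|\rho(t,x)-A|\leq K\delta A\leq A/2 .
\end{equation}
\end{proposition}

\subsection{Splitting of the velocity field}
For $\kappa\geq1$ we write $u=u^\flat+u^\sharp$, where $u^\flat=\sum_{|k|\leq\kappa}\hat u_k(t)e^{ik\cdot x}$.

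\begin{lemma}\label{split}
For $0<|k|\leq\kappa$, the supremum and the total variation of $\hat u_k$ are at most $C_\kappa$. If $R^2\geq\kappa^3$, then $\|\na u^\sharp\|_{L^1_tL^2_x}\lesssim\kappa^{-1/20}+\eps^{1/2}$.
\end{lemma}
\begin{proof}
Let $N(t)=1+\|u\|_{H^1}^2+\sigma\iint f|u-v|^2$, so that $\int N\lesssim1$. We have $\hat u_k'+a_k\hat u_k=r_k$, with $a_k=|k|^2+(1-\sigma)A\geq0$ and $|r_k|\leq C_\kappa N$. Thus $|\hat u_k|'+a_k|\hat u_k|\leq C_\kappa N$. This bounds $\int a_k|\hat u_k|$, and hence $\int|\hat u_k'|$.

Put $y=\|u^\sharp\|_2^2$ and test \eqref{eq} with $u^\sharp$. The term $(1-\sigma)Au$ has the good sign. For the convection term,
\[
\Big|\int(u\cdot\na u)\cdot u^\sharp\Big|=\Big|\int(u^\flat\cdot\na u^\flat)\cdot u^\sharp-\int(u^\sharp\cdot\na u^\sharp)\cdot u^\flat\Big|\lesssim\|u^\flat\|_\infty\|\na u\|_2\,y^{1/2}\lesssim\kappa^{1/2}y^{1/2}N .
\]
Since $f^0$ is bounded and has bounded kinetic energy, its spatial density is bounded in $L^{5/3}$. Therefore
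\[
\sigma\iint f^0(v-u)\cdot u^\sharp\lesssim N^{1/2}\|u^\sharp\|_5\lesssim\kappa^{-1/10}N .
\]
For the additional particles,
\[
\iint g(v-u)\cdot u^\sharp\leq\frac14\iint g|v-u^\flat|^2\lesssim(R^2+\kappa^3)\iint g_0\lesssim\eps .
\]
Altogether, $y'+2\|\na u^\sharp\|_2^2\lesssim(\kappa^{1/2}y^{1/2}+\kappa^{-1/10})N+\eps$. We integrate over the set $\{y<y_0\}$, with $y_0=\kappa^{-3/2}$, using $\mathbf 1_{y<y_0}\,y'=(\min(y,y_0))'$. This gives
\[
\int_{\{y<y_0\}}\|\na u^\sharp\|_2^2\ud t\lesssim\kappa^{-1/10}+\eps .
\]
The remaining times have measure $\lesssim\kappa^{-1/2}$, because $y\leq\kappa^{-2}N$. We conclude by the Cauchy-Schwarz inequality on both sets.
\end{proof}

\subsection{Proof of Proposition \ref{cover}}
Fix $(t,x)$, and let $(X_v,V_v)(s)$ be the characteristic through $(t,x,v)$. Let $h(s,\cdot)$ be associated with $u^\sharp(s)$ by \eqref{LL}. We use parameters $c_1,\kappa,\gamma,\delta'$, chosen in this order and independent of $A$. Set
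\[
\mathcal N=\{v\in B_R:\ |k\cdot v|\geq\gamma R\ \text{ for all }k\in\mathbb Z^3,\ 0<|k|\leq\kappa\},
\]
so that $|B_R\setminus\mathcal N|\leq K\kappa^3\gamma R^3$, and
\[
J_v(s)=\Big|\int_t^s\Big(\frac{|s'-t|}{c_1}\,h+\frac{e^{s'}}{\delta'R}\,|u|\Big)(s',X_v(s'))\ud s'\Big|,\qquad\mathcal N(s)=\{v\in\mathcal N:J_v(s)\leq1\} .
\]
We take $\delta'\leq\min(\delta/2,\ e^{-T_*}\gamma/2\kappa)$. If $v\in\mathcal N(s)$, then $|V_v(s')-e^{t-s'}v|\leq\delta'R$ for $s'$ between $t$ and $s$. On that interval,
\begin{equation}\label{nonres}
|V_v|+\int|V_v'|\lesssim R,\qquad|k\cdot V_v|\geq\tfrac12e^{-T_*}\gamma R\quad(0<|k|\leq\kappa).
\end{equation}

\noindent\textbf{Separation of the trajectories.} Let $v,v'\in\mathcal N(s)$ be distinct. Put $b=v-v'$, $\xi=X_v-X_{v'}$ and $\omega(s')=e^{s'-t}\xi'(s')$. Then $\xi(t)=0$, $\omega(t)=b$ and $\omega'=e^{s'-t}(u(X_v)-u(X_{v'}))$.

As long as $|\omega-b|\leq|b|/2$, we have $|\xi'|\lesssim|b|$ and $|\xi|\lesssim|s'-t||b|$. By \eqref{LL}, the contribution of $u^\sharp$ to $\omega-b$ is then at most $Cc_1|b|$. The contribution of $u^\flat$ is
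\[
\sum_{0<|k|\leq\kappa}\int\alpha_k\,e^{ik\cdot X_{v'}}\ud s',\qquad\alpha_k=e^{s'-t}\hat u_k\,(e^{ik\cdot\xi}-1).
\]
By Lemma \ref{split}, $\alpha_k$ has supremum and variation at most $C_\kappa|b|$. By \eqref{nonres}, $1/(k\cdot V_{v'})$ has supremum and variation at most $C_{\kappa,\gamma}/R$. An integration by parts bounds the sum by $C_{\kappa,\gamma}|b|/R$.

We fix $c_1$ with $Cc_1\leq\frac18$. For large $A$ we obtain $|\omega-b|\leq|b|/4$, and by continuity this holds up to time $s$. Hence
\[
|X_v(s)-X_{v'}(s)|\geq\tfrac12e^{-T_*}|s-t|\,|v-v'| .
\]
The map $v\mapsto X_v(s)$ thus sends $\mathcal N(s)$ into a ball of radius $CR|s-t|$, and has a Lipschitz inverse. For every periodic function $\varphi\geq0$ and $1\leq r<\infty$, it follows that
\begin{equation}\label{push}
\int_{\mathcal N(s)}\varphi(X_v(s))\ud v\lesssim R^3\big(1+(R|s-t|)^{-3/r}\big)\|\varphi\|_{L^r(\TT^3)} .
\end{equation}

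\noindent\textbf{Measure of the exceptional set.} Suppose that $v\in\mathcal N$ and $\fd>\delta R$. Then $J_v$ exceeds $1$ on one side of $t$, so $\int_0^{T_*}\mathbf 1_{v\in\mathcal N(s)}|J_v'(s)|\ud s\geq1$. We integrate this inequality in $v$. For $|s-t|\leq1/A$ we use $h\leq C_\kappa A$ and $|u|\leq A^{1/2}$. For the other times we use \eqref{push}, with $r=2$ for $h$ and $r=6$ for $|u|$. By \eqref{en},
\[
\int_{|s-t|>1/A}|s-t|^{-1/2}\|u(s)\|_{H^1}\ud s\lesssim L^{1/2}.
\]
So the measure of the set of these $v$ is at most
\[
R^3\Big(C\|\na u^\sharp\|_{L^1L^2}+C_{\kappa,\delta'}\big(A^{-1/2}+R^{-1}+R^{-3/2}L^{1/2}\big)\Big),
\]
with $C$ independent of $\kappa,\gamma,\delta'$. By Lemma \ref{split}, the first term in the bracket is at most $\delta e^{-3T_*}/3$ if $\kappa$ is large and $\eps$ is small. We then choose $\gamma$ with $K\kappa^3\gamma\leq\delta e^{-3T_*}/3$. The last term tends to $0$ as $A\to\infty$, since $R^{-3/2}L^{1/2}=L^{-0.025}$. This proves the first assertion.

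Now let $t\leq T+1$ and $I(t,x)\geq1$. All characteristics through $(t,x)$ have $\mathfrak i\geq1$. Take $|e^tv|\leq R$ outside the exceptional set. Then \eqref{select} and \eqref{gform} give $g(t,x,v)\geq e^{3t}AR^{-3}(\chi(e^tv/R)-K\delta)$. Hence $\rho\geq(1-K\delta)A$, and \eqref{dens} gives the upper bound. \qed

\subsection{Pointwise estimates for the Navier-Stokes field}
\begin{lemma}\label{sup}
One has $\|u\|_Y\leq M/2$.
\end{lemma}
\begin{proof}
Let $t\leq T+1$. If $I_3(t,x)<1$, there is $s\in[t,t+\tau_3]$ with $|u(s,x)|^2\leq\Lambda_3/\tau_3=A^{1-2\beta}$. Therefore
\[
|u(t,x)|\leq A^{1/2-\beta}+M(A\tau_3)^{1/2}=2A^{1/2-\beta}.
\]
If $I_3(t,x)\geq1$, we can use \eqref{sat}. In both cases $|A-\rho||u|\leq K\delta A|u|+2A^{3/2-\beta}$. Together with $|j|\lesssim AR$, this shows that the source in \eqref{Phi} satisfies
\[
\|G\|_q\leq K\delta A\|u\|_q+M\|\na u\|_q+CA^{3/2-\beta}.
\]
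We apply \eqref{lin} to $u-\mu e^{t(\Delta-A)}u_0$ and obtain
\[
\|G\|_q\leq(K\delta+A^{-\beta/2})\,C_q\|G\|_q+CA^{3/2-\beta}.
\]
We choose $\delta$ with $K\delta C_q\leq\frac14$. Then $\|G\|_q\lesssim A^{3/2-\beta}$. Since $\frac5{2q}=\frac\beta4$, \eqref{lin} gives $\|u\|_Y\lesssim A^{1/2-3\beta/4}=o(M)$.
\end{proof}

\section{Estimates for the dissipation at high time frequencies}\label{s4}
The aim of this section is to bound the mass of the additional particles. We first extend $u$ to all times:
\begin{itemize}
\item for $t<0$, we set $u=e^tu(0)$, $\tr=\tr(0)$ and $\sigma j=0$;
\item for $t>T_*$, we set $u=e^{(t-T_*)(\Delta-A)}u(T_*)$, $\tr=A$ and $\sigma j=0$.
\end{itemize}
Then \eqref{eq} holds on $\RR\times\TT^3$ with an additional source $S$. It equals $(1-\Delta+\tr)u+\lambda u\cdot\na u$ for $t<0$, it equals $\lambda u\cdot\na u$ for $t>T_*$, and it vanishes in between.

For $t\geq T+1$ we have $\frac{\mathrm d}{\mathrm dt}\|\na u\|_2^2+2A\|\na u\|_2^2\leq M^2\|\na u\|_2^2$. So $\|\na u(t)\|_2\lesssim Ae^{-A(t-T-1)/2}$, and $\|S\|_{L^2(t>T_*)}\leq1$. Since $u(0)=0$ or $\sigma(0)=1$, we also have $\int\tr(0)|u(0)|^2\lesssim1$.

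In this section $\|\cdot\|$ is the norm of $L^2(\RR\times\TT^3)$, and double integrals without indication are over $\RR\times\TT^3$. The extension lies in $H^1_tL^2_x\cap L^2_tH^2_x$ and satisfies
\[
|u|\leq M,\quad|\na u|\leq A,\quad\|u\|^2+\|\na u\|^2+\iint\tr|u|^2\lesssim1,\quad\|u\|_{L^2L^\infty}\lesssim A^{1/4}.
\]
For $\tau>0$ we define
\[
w_\tau(t)=\frac1\tau\int_0^\infty e^{-r/\tau}u(t-r)\ud r,\qquad z_\tau=u-w_\tau=\tau\pa_tw_\tau,
\]
\[
Q(\tau)=\frac1\tau\|z_\tau\|^2+\|\na z_\tau\|^2+\iint\tr|z_\tau|^2 .
\]

\begin{proposition}[Decay of the dissipation]\label{flux}
There is a numerical constant $c_0\in(0,\frac14]$, independent of all the other parameters, with the following property. Let $i\in\{1,2\}$, and let $n_0$ be the least integer with $2^{n_0}\geq A^{1/100}/\tau_i$. Then
\[
Q(2^{-n})\lesssim\Lambda_i\,2^{-c_0(n-n_0)/\Lambda_i}\qquad\text{for all }n\geq n_0 .
\]
\end{proposition}

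\subsection{A filtered energy inequality}
Let $\cT(a,b,c)=\iint(a\cdot\na b)\cdot c$. For divergence-free $a$, one has $\cT(a,b,c)=-\cT(a,c,b)$.

\begin{lemma}\label{filter}
For $\tau\leq A^{-1/2}$, one has $Q(\tau)\leq2|\cT(u,u,z_\tau)|+C\tau A^{3/4}$.
\end{lemma}
\begin{proof}
We omit the index $\tau$ and test the equation with $z$. Since $u=z+w$ and $\pa_tw=z/\tau$,
\[
\iint\pa_tu\cdot z=\frac1\tau\|z\|^2,\qquad\iint\na u:\na z=\|\na z\|^2,\qquad\iint\tr u\cdot z=\iint\tr|z|^2-\frac\tau2\iint\pa_t\tr\,|w|^2 .
\]
Therefore
\[
Q=-\lambda\cT(u,u,z)+\frac\tau2\iint\pa_t\tr\,|w|^2+\iint\sigma j\cdot z+\iint S\cdot z .
\]

On $(0,T_*)$ we have $\pa_t\tr=-\sigma\na\cdot j+\sigma'(\rho-A)$, and $\pa_t\tr=0$ elsewhere. After an integration by parts, the first part contributes at most
\[
\tau\|j\|_{L^\infty L^2}\|w\|_{L^2L^\infty}\|\na w\|\lesssim\tau A^{3/4}.
\]
For the second part, $|\sigma'|\leq\pi(1-\sigma)^{1/2}$ gives $|\sigma'(\rho-A)|\leq\pi(A\tr)^{1/2}$. As $\iint\tr|w|^2\lesssim1+Q$, it contributes at most $C\tau A^{1/2}(1+Q^{1/2})$.

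Next, we write $z=\tau\pa_tw$, integrate by parts on $t>0$, and use $\pa_tj=-\na\cdot\Sigma+\rho u-j$. The boundary term at $t=0$ is $O(\tau)$. By Lemma \ref{basic},
\[
\Big|\iint\sigma j\cdot z\Big|\lesssim\tau\big(1+\|j\|_{L^\infty L^2}+\|\Sigma\|_{L^\infty L^2}+\|\rho u\|_{L^2((0,T_*)\times\TT^3)}\big)\lesssim\tau A^{5/8}.
\]

Finally, $z=\tau u/(1+\tau)$ for $t<0$, so this range contributes $O(\tau)$ to $\iint S\cdot z$. The range $t>T_*$ contributes at most $\|z\|\leq(\tau Q)^{1/2}$. Young's inequality ends the proof.
\end{proof}

\subsection{Proof of Proposition \ref{flux}}
We write $\Lambda=\Lambda_i$ and $Q_n=Q(2^{-n})$. Let $S_n$ and $Z_n=1-S_n$ be the operators $u\mapsto w_{2^{-n}}$ and $u\mapsto z_{2^{-n}}$. The symbol of $S_n$ is $(1+\mathrm i2^{-n}\omega)^{-1}$, where $\omega$ is the time frequency.

\medskip\noindent\textbf{The set of large velocities.} Let
\[
B=\Big\{(t,x)\in\RR\times\TT^3:\ \int_{|s-t|\leq\tau_i}|u(s,x)|^2\ud s\geq2\Lambda\Big\}.
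\]
We claim that
\begin{equation}\label{B}
(t,x)\in B\ \text{ and }\ |s-t|\leq\tau_i\quad\Longrightarrow\quad\tr(s,x)\geq A/2 .
\end{equation}
For $s>T+1$ we have $\tr=A$. Negative times contribute only $O(\tau_i)$ to the integral that defines $B$. So for $s\in[0,T+1]$ we have $I_i(s,x)\geq1$, and \eqref{sat} applies. If $s<0$, then $[t-\tau_i,t+\tau_i]$ must contain $0$, and $\tr(s)=\tr(0)$. This proves \eqref{B}.

We say that a kernel $\psi(t)$ has \emph{frequency} $\nu\geq2^{n_0}$ and \emph{size} $\gamma$ if $|\psi(t)|\leq K\gamma\nu(1+\nu|t|)^{-1000}$. Then $\int_{|t|>\tau_i}|\psi|\leq K\gamma A^{-9}$. We split each convolution at $|t|=\tau_i$, and use the Cauchy-Schwarz inequality and \eqref{B}. For every $k\geq n_0$ we obtain
\begin{align}
&|\psi*u|\leq K\gamma(\Lambda\nu)^{1/2}\ \text{ outside }B,&&|\psi*u|\leq K\gamma M\ \text{ on }B,\label{k1}\\
&\|\psi*Z_ku\|\leq K\gamma2^{-k/2}Q_k^{1/2},&&\|\psi*Z_ku\|_{L^2(B)}\leq K\gamma A^{-1/2}Q_k^{1/2}.\label{k2}
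\end{align}

\noindent\textbf{Estimation of the trilinear term.} Let $P_k$ have symbol $\phi(2^{-k}\omega)$, where $\phi$ is smooth, even, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put
\[
\Delta_k=P_k-P_{k-1},\qquad d_k^2=\sum_{l=k-2}^k\|\na\Delta_lu\|^2,\qquad\cT_k(m)=\cT(P_ku,P_ku,mP_ku).
\]
By antisymmetry, $\cT_k(Z_n)=-\cT_k(S_n)$. Thus, for $n\geq n_0$,
\begin{equation}\label{tele}
\cT(u,u,Z_nu)=\cT_{n_0}(Z_n)+\sum_{n_0<k\leq n}(\cT_k-\cT_{k-1})(Z_n)-\sum_{k>n}(\cT_k-\cT_{k-1})(S_n).
\end{equation}

The operator $Z_nP_{n_0}$ is $Z_{n_0}$ followed by a kernel of frequency $2^{n_0}$ and size $2^{n_0-n}$. We apply \eqref{k1} to the first factor of $\cT_{n_0}(Z_n)$ and \eqref{k2} to the third, separately on $B$ and outside $B$. This gives
\[
|\cT_{n_0}(Z_n)|\lesssim\Lambda^{1/2}2^{n_0-n}Q_{n_0}^{1/2}.
\]

In the $k$-th increment, write $P_k=P_{k-3}+\Delta_{k-2}+\Delta_{k-1}+\Delta_k$ and expand. Every remaining term contains a factor $\Delta_ku$. If it also contains two factors $P_{k-3}u$, it vanishes by the Fourier supports. So each nonzero term has at least two factors of the form $\Delta_lu$, with $k-2\leq l\leq k$.

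We estimate the other factor by \eqref{k1}. If the gradient falls on it, we first move the gradient by antisymmetry. Of the two factors $\Delta_lu$, the one that carries the gradient is bounded by $d_k$. The other one is bounded by \eqref{k2}, because $\Delta_l$ is $Z_k$ followed by a kernel of frequency $2^k$ and size $1$. The multiplier in the third slot has the following effect.
\begin{itemize}
\item If $k\leq n$, then $Z_n$ multiplies the size of any of these kernels by $2^{k-n}$.
\item If $k>n$ and $S_n$ acts on $\Delta_l$, it multiplies the size by $2^{n-k}$.
\item If $k>n$ and $S_n$ acts on $P_{k-3}$, the product has frequency $2^n$ and size $1$. This gains $2^{(n-k)/2}$ outside $B$, and nothing on $B$.
\end{itemize}
Since $MA^{-1/2}=A^{-\beta/2}$, Lemma \ref{filter} and \eqref{tele} give, for $n\geq n_0$,
\begin{equation}\label{rec}
\begin{aligned}
Q_n\leq{}&C\Lambda^{1/2}2^{n_0-n}Q_{n_0}^{1/2}+C2^{-n}A^{3/4}\\
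&+K\sum_{k>n_0}\Big(\Lambda^{1/2}2^{-|k-n|/2}+A^{-\beta/2}\min(1,2^{k-n})\Big)Q_k^{1/2}d_k .
\end{aligned}
\end{equation}

\noindent\textbf{Hole filling.} Let $\eta=c_0/\Lambda\leq\frac14$ and $\mathcal W=\sum_{n\geq n_0}2^{\eta(n-n_0)}Q_n$. This sum is finite: $u\in H^1_tL^2_x\cap L^2_tH^2_x$ implies $Q_n=O(2^{-n})$, with a constant depending on $u$.

By Plancherel's theorem, $\sum_{k\geq n}d_k^2\leq K\|\na Z_nu\|^2\leq KQ_n$, and $\sum_kd_k^2\lesssim1$. Summation by parts gives
\begin{equation}\label{abel}
\sum_{k>n_0}2^{\eta(k-n_0)}d_k^2\leq C+K\eta\,\mathcal W .
\end{equation}
We also have
\[
\sum_n2^{\eta(n-k)}2^{-|k-n|/2}\leq K,\qquad\sum_n2^{\eta(n-k)}\min(1,2^{k-n})\leq\frac K\eta .
\]
For large $A$, $A^{-\beta/2}/\eta\leq1$ and $2^{-n_0}A^{3/4}\leq1$. We multiply \eqref{rec} by $2^{\eta(n-n_0)}$, sum over $n$, and use the Cauchy-Schwarz inequality and \eqref{abel}:
\[
\mathcal W\leq C+C(\Lambda\mathcal W)^{1/2}+K_1(\Lambda\eta)^{1/2}\,\mathcal W .
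\]
The constant $K_1\geq1$ depends only on $\phi$. With $c_0=(2K_1)^{-2}$ the last term is absorbed, and $\mathcal W\lesssim\Lambda$. \qed

\subsection{Mass of the additional particles}
\begin{lemma}\label{mass}
One has $\fm[u]\lesssim L^{-0.1}$.
\end{lemma}
\begin{proof}
Let $\tau_2'$ and $\tau_3'$ be powers of $2$ within a factor $2$ of $A^{-0.85}$ and $A^{-0.95}$ respectively. Proposition \ref{flux}, with $i=1$ and then with $i=2$, gives
\begin{equation}\label{Qs}
Q(\tau_2')\lesssim L^{0.8}\exp(-c_0L^{0.2}/25),\qquad Q(\tau_3')\lesssim A^{-c_0/25}=A^{-4\beta}.
\end{equation}
We claim that every label with $g_0(\zeta)>0$ satisfies
\begin{equation}\label{charge}
\int_0^{T_*}\Big(\frac{|u|^2}{\Lambda_1}+\frac{|z_{\tau_2'}|^2}{\Lambda_2}+\frac{|z_{\tau_3'}|^2}{\Lambda_3}\Big)(s,X(s,\zeta))\ud s\geq\frac1{16}.
\end{equation}
By \eqref{select}, there is $t\leq T+1$ such that $I(t,x)>\frac14$ at $x=X(t,\zeta)$. On $W_i(t)$ we have $|X(s)-x|\leq4R\tau_i$, and the gradients of $u$ and $z_\tau$ are at most $2A$. Replacing $x$ by $X(s)$ therefore changes their norms in $L^2(W_i(t))$ by
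\[
O(RA\tau_i^{3/2})=O(RA^{-0.2})=o(\Lambda_i^{1/2}).
\]
If $I_1(t,x)>\frac14$, this proves \eqref{charge}.

Otherwise $I_1(t,x)\leq\frac14$, and $I_i(t,x)>\frac14$ for $i=2$ or $i=3$. For $s\in W_i(t)$, we split the integral that defines $w_{\tau_i'}$ at $r=\tau_1$:
\[
|w_{\tau_i'}(s,x)|\lesssim(\Lambda_1/\tau_i')^{1/2}+Me^{-\tau_1/\tau_i'}\lesssim(\Lambda_1/\tau_i')^{1/2}.
\]
By \eqref{par} and $\beta\leq1/400$, we get $\int_{W_i(t)}|w_{\tau_i'}(s,x)|^2\ud s\lesssim\Lambda_1\tau_i/\tau_i'=o(\Lambda_i)$. So the norm of $z_{\tau_i'}(\cdot,x)$ in $L^2(W_i(t))$ is at least $(\frac12-o(1))\Lambda_i^{1/2}$, and \eqref{charge} follows again.

We integrate \eqref{charge} against $g_0$ and use $\int g\ud v\leq\rho\leq2\tr$. By \eqref{en} and \eqref{Qs},
\[
\iint g_0\ud x\ud v\lesssim\Lambda_1^{-1}+Q(\tau_2')+A^{3\beta}Q(\tau_3')\lesssim L^{-0.8}.
\]
It remains to multiply by $R^2=L^{0.7}$.
\end{proof}

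Lemmas \ref{sup} and \ref{mass} prove Proposition \ref{apriori}.

\section{Stability estimates for VNS}\label{s5}
The purpose of this section is to compare Leray solutions with smooth ones, and then to prove the main results.

\subsection{Weak-strong stability in the energy space}
We use a Lagrangian functional of Loeper's type \cite{Lo}, as was done for uniqueness in \cite{HMMM1,HMMM2,Li}. Here the density of the weak solution may be unbounded, and the two solutions have different data.

\begin{proposition}\label{stab}
Let $(\bar f,\bar u)$ be a smooth solution on $[0,T]$ with smooth data. There is a constant $C$, depending on this solution, such that every Leray solution on $[0,T]$ whose data are at distance $d\leq1$ from $(\bar f_0,\bar u_0)$ satisfies
\begin{equation}\label{st}
\sup_{[0,T]}d_\cX\big((f,u),(\bar f,\bar u)\big)+\|\na(u-\bar u)\|_{L^2L^2}+\int_0^T|D-\bar D|\ud t\leq Cd^{1/4}.
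\end{equation}
\end{proposition}
\begin{proof}
Let $m=\min(f_0,\bar f_0)$, $r=f_0-m$ and $\bar r=\bar f_0-m$. Integrals with these weights are taken over the labels. We put
\[
U=u-\bar u,\quad\alpha=V-u(X),\quad\bar\alpha=\bar V-\bar u(\bar X),\quad b=\alpha-\bar\alpha,\quad e=\bar u(X)-\bar u(\bar X).
\]
Then $V-\bar V=b+U(X)+e$ and $|e|\lesssim|X-\bar X|$. On the support of $\bar f_0$, the functions $\bar\alpha$ and $\bar V$ are bounded. Consider
\[
H=\frac12\|U\|_2^2+\frac12\int m|V-\bar V|^2+\frac12\int r|V|^2,\qquad H_1=H+\frac12\int m|X-\bar X|^2 ,
\]
for which $H_1(0)\leq d$. We have
\[
H=E+\frac12\|\bar u\|_2^2-\langle u,\bar u\rangle+\int m\Big(\frac12|\bar V|^2-V\cdot\bar V\Big).
\]
We use the energy inequality for $E$, test the two fluid equations with $\bar u$ and $u$ respectively, and use $V'=-\alpha$, $\bar V'=-\bar\alpha$. After integration from $0$ to $t$, the following inequality holds:
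\begin{align*}
H'+\|\na U\|_2^2+\int m|b|^2+\int r|\alpha|^2\leq{}&-\int(U\cdot\na\bar u)\cdot U-\int r\,\alpha\cdot\bar u(X)-\int\bar r\,\bar\alpha\cdot U(\bar X)\\
&-\int m\,b\cdot e+\int m\,\bar\alpha\cdot\big(U(X)-U(\bar X)\big).
\end{align*}
The image of $\bar r$ under $\bar X$ has bounded density and mass at most $d$. So the first four terms on the right are at most $\frac14\int m|b|^2+\frac12\int r|\alpha|^2+C(H_1+d)$.

For the last term, let $V_*=1+\sup|\bar V|$, the supremum being over $[0,T]$ and the support of $\bar f_0$. By \eqref{char}, the images of $m\mathbf 1_{|V|\leq V_*}$ under $X$ and under $\bar X$ have bounded densities. By \eqref{LL}, these labels contribute at most $C\|\na U\|_2H_1^{1/2}$.

The other labels satisfy $|V-\bar V|\geq1$. Since $U(X)=V-\bar V-b-e$, they contribute at most
\[
C\int m|V-\bar V|\big(|U(X)|+|U(\bar X)|\big)\leq\frac14\int m|b|^2+CH_1 .
\]
The derivative of $H_1-H$ is at most $H_1$. Gronwall's lemma gives
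\begin{equation}\label{H}
\sup_{[0,T]}H_1+\int_0^T\Big(\|\na U\|_2^2+\int m|b|^2+\int r|\alpha|^2\Big)\ud t\lesssim d .
\end{equation}
This controls all the terms in \eqref{st} except the distance from $f$ to $\bar f$.

As $\bar f$ is Lipschitz and $\bar f(\bar Z)\geq e^{3t}m$, we have $(f-\bar f)(Z)\leq e^{3t}r+C\min(m,|Z-\bar Z|)$. The function $m$ is supported in a fixed compact set, so
\[
\iint(f-\bar f)_+\lesssim d+\int\big(m|Z-\bar Z|\big)^{1/2}\lesssim d^{1/4}.
\]
The two masses differ by at most $d$, hence $\|f-\bar f\|_1\lesssim d^{1/4}$. Finally, $\bar f$ vanishes for $|v|>V_*$, and $\iint_{|v|>V_*}|v|^2f\lesssim H\lesssim d$.
\end{proof}

\subsection{Proof of the main results}
\noindent\textbf{Proof of Theorem \ref{main}.} It is enough to treat small $\eps$ and to obtain the bound $2\eps$. We join $(\lambda,\mu)=(0,0)$ to $(1,0)$, and then to $(1,1)$. By Proposition \ref{apriori}, $\Phi_{\lambda,\mu}$ has no fixed point on $\pa\Omega$ along this path. Moreover, $\Phi_{0,0}=0$ and $0\in\Omega$. By homotopy invariance of the Leray-Schauder degree, $\Phi_{1,1}$ has a fixed point $u\in\Omega$. It solves \eqref{VNS} on $[0,T]$ with data $(f_0+g_0[u],u_0)$, and $\iint(1+|v|^2)g_0[u]\leq2\eps$.

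It remains to check smoothness. By \eqref{lin} and the boundedness of $G$, we have $u\in L^\infty_tC^{1,\alpha}$ for some $\alpha\in(0,1)$. Suppose that $u\in L^\infty_tC^{k,\alpha}$ with $k\geq1$. Then the flow and $f$ have the same regularity, and $\PP(j-\rho u-u\cdot\na u)\in L^\infty_tC^{k-1,\alpha}$. The heat equation gives $u\in L^\infty_tC^{k+1,\alpha'}$ for $\alpha'<\alpha$. By induction the solution is smooth in $(x,v)$, and by the equations it is smooth in $t$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{generic}.} Let $\mathcal D_n$ be the set of smooth data that have a smooth solution on $[0,n]$. Smooth data are dense in $\cX$, so $\mathcal D_n$ is dense by Theorem \ref{main}. Around each point of $\mathcal D_n$, Proposition \ref{stab} gives an open ball on which the left side of \eqref{st}, with $T=n$, is at most $1/n$. Let $\mathcal O_n$ be the union of these balls, and let $\mathcal G=\bigcap_n\mathcal O_n$. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$. Theorem \ref{main} does not change $u_0$, so the same argument applies to each slice with $u_0$ smooth.

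Fix $(f_0,u_0)\in\mathcal G$. Let $(f_k,u_k)$ be any Leray solutions, on intervals that exhaust $[0,\infty)$, whose data converge to $(f_0,u_0)$. For each $n$, all but finitely many of these data lie in one and the same ball of $\mathcal O_n$. The corresponding solutions are then within $2/n$ of each other on $[0,n]$. So the sequence is Cauchy in the norms of statement 3. By interlacing two such sequences, we see that the limit $(f,u)$ does not depend on the sequence.

Take first the smooth solutions issued from data in $\mathcal D_k$. Then $(f,u)\in C([0,\infty);\cX)$, and $f$ is transported by the flow of $u$, by DiPerna-Lions stability. Along a subsequence, $f_k^{1/2}(v-u_k)$ is bounded in $L^2$ and converges almost everywhere, so it converges weakly. Also $f_k^{1/2}\to f^{1/2}$ strongly in $L^2$. Hence $j_k-\rho_ku_k\rightharpoonup j-\rho u$, and the fluid equation passes to the limit. The energy inequality follows from Fatou's lemma. Thus $(f,u)$ is a global Leray solution.

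Taking a constant sequence proves uniqueness, and a general sequence proves statement 3. Finally, on $[0,n]$ the solution is within $1/n$, in the sense of \eqref{st}, of a smooth solution, which satisfies the energy equality. Letting $n\to\infty$ gives statement 2. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{gevrey}.} Since $s<1$, the function $\chi$ and the mollifier can be taken of Gevrey class $1/s$. Then $g_0[u]$ is in this class and has compact support. By the propagation theorem of \cite{De}, a classical solution with $1/s$-Gevrey data, compactly supported in $v$, remains $1/s$-Gevrey, with a positive radius, on its whole interval of existence. \qed

\end{document}
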